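\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Bi-infinite geodesics along a Morse geodesic]{A short proof that first passage percolation along a Morse geodesic has bi-infinite geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini and Tessera proved that first passage percolation on a bounded degree graph containing a Morse quasi-geodesic almost surely has a bi-infinite geodesic, when the edge lengths are positive and have a finite exponential moment. We give a short proof that works directly from the definition of the Morse property. It consists of one first moment computation and of a comparison between a random geodesic and a shortest path for an auxiliary metric with only two edge lengths. A few more lines show that a finite mean is enough.
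\end{abstract}

\maketitle

\section{Introduction}

In first passage percolation (FPP), the unit lengths of the edges of a graph are replaced by independent random ones, and one studies the resulting metric. General accounts are given in \cite{ADH,Ke}.

Here is the setting. Let $X=(V,E)$ be a connected simple graph with graph metric $d$, and write $|\pi|$ for the number of edges of a path $\pi$. Given $\omega:E\to(0,\infty)$, let $|\pi|_\omega$ be the sum of the weights $\omega_e$ along $\pi$, and let $d_\omega(x,y)$ be the infimum of $|\pi|_\omega$ over the paths from $x$ to $y$. This defines a metric space $X_\omega$. A path attaining the infimum is an \emph{$\omega$-geodesic}. A path indexed by $\Z$ is a \emph{bi-infinite geodesic} of $X_\omega$ if all its finite subpaths are $\omega$-geodesics. In FPP the weights are i.i.d., with a law $\nu$ on $[0,\infty)$ such that $\nu(\{0\})=0$. Balls and neighborhoods always refer to $d$.

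Whether FPP on $\Z^2$ has bi-infinite geodesics is a question going back to Furstenberg (see \cite{Ke}). The recent preprint \cite{OA} announces a negative answer for nonatomic weights under a mild moment condition. Benjamini and Tessera \cite{BT} showed that the answer is positive for every bounded degree graph having one negatively curved direction, in the following sense.

\begin{defn}
Let $L\geq 1$ and $K\geq 0$. A path $\gamma$, finite or not, is an \emph{$(L,K)$-quasi-geodesic} if $j-i\leq L\,d(\gamma(i),\gamma(j))+K$ whenever $i<j$.
\end{defn}

\begin{defn}
A bi-infinite quasi-geodesic $\gamma$ is \emph{Morse} if to each $(L,K)$ there corresponds an $M$ such that the $M$-neighborhood of $\gamma$ contains all $(L,K)$-quasi-geodesics with endpoints on $\gamma$.
\end{defn}

The purpose of this note is to give a short proof of their theorem.

\begin{thm}[Benjamini--Tessera]\label{thm:Main}
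Let $\gamma$ be a Morse quasi-geodesic in an infinite connected graph $X$ of bounded degree. Suppose that $\nu(\{0\})=0$ and that $\E e^{c\omega_e}<\infty$ for some $c>0$. Then, almost surely:
\begin{itemize}
\item[(i)] there is a finite set $A\subset V$ which meets every $\omega$-geodesic from $\gamma(-m)$ to $\gamma(n)$, for all $m,n\geq 0$;
\item[(ii)] $X_\omega$ has a bi-infinite geodesic.
\end{itemize}
\end{thm}

In \cite{BT}, part (i) is stated for a given sequence of pairs escaping to the two ends of $\gamma$. Here one set $A$ serves for all pairs. Since bi-infinite quasi-geodesics in a Gromov hyperbolic graph are Morse \cite{Gr}, the theorem has the following special case.

\begin{cor}
Under the same assumptions on $\nu$, conclusions \textup{(i)} and \textup{(ii)} hold for every bi-infinite quasi-geodesic $\gamma$ in a hyperbolic graph of bounded degree.
\end{cor}

The difficulty is that the Morse property concerns quasi-geodesics, and $\omega$-geodesics need not be quasi-geodesics with uniform constants. The proof in \cite{BT} therefore starts from a different property, middle recurrence. That Morse quasi-geodesics have this property is a substantial result, due to Dru\c{t}u, Mozes and Sapir \cite[Proposition 3.24]{DMS}, with a corrected proof by Aougab, Durham and Taylor \cite{ADT}. From it one derives a superlinear divergence estimate, which is applied to a suitable excursion of the $\omega$-geodesic away from $\gamma$ and combined with a concentration inequality of Talagrand \cite{Ta}. Basu and Mj \cite{BM} adapted the theorem in their study of FPP on hyperbolic groups. Jana and Qing \cite{JQ1,JQ2} treat sublinearly Morse lines, again through middle recurrence.

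We use none of these tools. Given an $\omega$-geodesic $\pi$, we forget $\omega$, give length $1$ to the edges of $\pi$ and a large constant length $L$ to all other edges, and take a shortest path $\sigma$ with the same endpoints. This path is an $(L,0)$-quasi-geodesic, so it passes near $\gamma(0)$. If $\pi$ stayed far from $\gamma(0)$, then $\sigma$ would contain a long shortcut, passing near $\gamma(0)$ and saving a factor $L$ over $\pi$. A first moment bound rules this out.

Several ingredients are borrowed. It is observed in \cite{BT} that the theorem is immediate for weights bounded away from $0$ and $\infty$, and we apply that observation to the auxiliary lengths. The two estimates behind Lemma \ref{lem:length} correspond to those of \cite[Section 2]{BT}, and are obtained by classical path counting (see \cite{Ke}). The final compactness argument is also that of \cite{BT}. Turning a path into a quasi-geodesic by inserting shortcuts is a familiar technique in the study of Morse sets \cite{ACGH,Tr}. What simplifies the proof is to choose all the shortcuts by a single minimization (Lemma \ref{lem:shortcut}), and to apply this to the random geodesic itself.

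The journal version of \cite{BT} and the paper \cite{JQ1} state the existence of bi-infinite geodesics assuming only a finite mean, whereas the revised arXiv version of \cite{BT} assumes an exponential moment. Proposition \ref{prop:mean} shows that our argument gives both (i) and (ii) for a finite mean as well.

\section{Preliminary lemmas}

We keep the assumptions of Theorem \ref{thm:Main}, and put $o=\gamma(0)$ and $\|v\|=d(o,v)$. If $a,b$ are vertices of a self-avoiding path $\pi$, then $\pi_{ab}$ is the part of $\pi$ between them. The first lemma contains all the probability that we need.

\begin{lem}\label{lem:length}
There are a constant $C\geq 1$ and a random $r\in[0,\infty)$ such that, almost surely, any two vertices $a,b$ are joined by an $\omega$-geodesic, and every such geodesic $\pi$ satisfies
\[ |\pi|\leq C\,(\|a\|+\|b\|+r). \]
\end{lem}

\begin{proof}
Let $\Delta$ bound the degrees, and let $q=2\Delta$. By dominated convergence and the two assumptions on $\nu$, we can fix $t$ so large that
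\[ \E\, q^{-t\omega_e}\leq q^{-2} \qquad\text{and}\qquad \E\, q^{\omega_e/t}\leq q. \]
With $\pi$ ranging over all finite self-avoiding paths, set
\[ Z=\sum_{\pi} q^{\,|\pi|-t|\pi|_\omega-\|\pi(0)\|}+\sum_{v\in V} q^{\,d_\omega(o,v)/t-2\|v\|}. \]
By independence, the term indexed by $\pi$ has mean at most $q^{-|\pi|-\|\pi(0)\|}$. Likewise, bounding $d_\omega(o,v)$ by the weight of a fixed path with $\|v\|$ edges, the term indexed by $v$ has mean at most $q^{-\|v\|}$. At most $\Delta^k$ vertices lie at distance $k$ from $o$, and at most $\Delta^n$ paths with $n$ edges start from each. Hence
\[ \E Z\leq \sum_{k,n\geq 0}2^{-k-n}+\sum_{k\geq 0}2^{-k}=6. \]
So $r=\log_q Z$ is almost surely finite, and $r\geq0$ since the term $v=o$ equals $1$. As each term is at most $q^r$, all self-avoiding paths $\pi$ and all vertices $v$ satisfy
\begin{align}
|\pi|&\leq t|\pi|_\omega+\|\pi(0)\|+r, \label{eq:lower}\\
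d_\omega(o,v)&\leq t\,(2\|v\|+r). \label{eq:upper}
\end{align}
By \eqref{eq:lower}, only finitely many self-avoiding paths from $a$ have weight below a given bound, so $\omega$-geodesics exist. They are self-avoiding, since the weights are almost surely positive. If $\pi$ is an $\omega$-geodesic from $a$ to $b$, then \eqref{eq:upper} gives $|\pi|_\omega\leq 2t(\|a\|+\|b\|+r)$, and \eqref{eq:lower} yields the lemma with $C=2t^2+1$.
\end{proof}

The next lemma is deterministic, and makes no use of $\gamma$.

\begin{lem}\label{lem:shortcut}
Let $\pi$ be a finite self-avoiding path, and let $L\geq 1$. There is an $(L,0)$-quasi-geodesic $\sigma$ with the same endpoints as $\pi$ and with the following property. For each vertex $v$ of $\sigma$, there are vertices $a,b$ lying on both $\pi$ and $\sigma$ such that
\[ L\,\big(d(a,v)+d(v,b)\big)\leq |\pi_{ab}|. \]
\end{lem}

\begin{proof}
Let $w$ be the weight equal to $1$ on the edges of $\pi$ and to $L$ on all other edges, and let $\sigma$ be a $w$-geodesic between the endpoints of $\pi$. For $x,y$ on $\sigma$ we have $|\sigma_{xy}|\leq |\sigma_{xy}|_w=d_w(x,y)\leq L\,d(x,y)$, so $\sigma$ is an $(L,0)$-quasi-geodesic.

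If $v$ lies on $\pi$, take $a=b=v$. Otherwise, follow $\sigma$ from $v$ in both directions until it first meets $\pi$, at $a$ and at $b$. No edge of $\sigma_{ab}$ belongs to $\pi$, so
\[ L\,\big(d(a,v)+d(v,b)\big)\leq L\,|\sigma_{ab}|=d_w(a,b)\leq |\pi_{ab}|. \qedhere \]
\end{proof}

The Morse property enters only through the following observation.

\begin{lem}\label{lem:cross}
For each $L\geq 1$ there is an $R$ such that every $(L,0)$-quasi-geodesic $\sigma$ from $\gamma(-m)$ to $\gamma(n)$, with $m,n\geq 0$, stays within distance $R$ of $\gamma$ and has a vertex $v$ with $\|v\|\leq R$.
\end{lem}

\begin{proof}
Say $\gamma$ is an $(L_0,K_0)$-quasi-geodesic. By the Morse property, $\sigma$ stays within some distance $M=M(L)$ of $\gamma$. Let $v$ be the last vertex of $\sigma$ such that $d(v,\gamma(i))\leq M$ for some $i\leq 0$. Either $v=\gamma(n)$, or the next vertex of $\sigma$ is within $M$ of the positive half of $\gamma$. In both cases $d(v,\gamma(j))\leq M+1$ for some $j\geq 0$. Therefore
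\[ \|v\|\leq M+|i|\leq M+(j-i)\leq M+L_0(2M+1)+K_0=:R. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}

Let $C$ be given by Lemma \ref{lem:length}, and let $R$ be given by Lemma \ref{lem:cross} for $L=2C$. Fix positive weights $\omega$ for which the conclusion of Lemma \ref{lem:length} holds.

\medskip
\noindent{\bf Proof of (i).}
Let $\pi$ be an $\omega$-geodesic from $\gamma(-m)$ to $\gamma(n)$. Lemma \ref{lem:shortcut}, with $L=2C$, provides a quasi-geodesic $\sigma$, and by Lemma \ref{lem:cross} some vertex $v$ of $\sigma$ has $\|v\|\leq R$. Let $a,b$ be the vertices associated with $v$ in Lemma \ref{lem:shortcut}. Since $\pi_{ab}$ is an $\omega$-geodesic, Lemma \ref{lem:length} applies to it, and
\[ 2C\,(\|a\|+\|b\|-2R)\leq 2C\,\big(d(a,v)+d(v,b)\big)\leq|\pi_{ab}|\leq C\,(\|a\|+\|b\|+r). \]
Thus $\|a\|+\|b\|\leq 4R+r$. As $a$ and $b$ lie on $\pi$, this path meets the finite ball
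\[ A=B(o,\,2R+r/2). \]

\noindent{\bf Proof of (ii).}
For each $n$, choose an $\omega$-geodesic $\pi_n$ from $\gamma(-n)$ to $\gamma(n)$. By (i), infinitely many of them pass through the same vertex $u$. Keep only these, and index them so that $\pi_n(0)=u$. Both endpoints of $\pi_n$ go to infinity, so for each $k\in\Z$ the vertex $\pi_n(k)$ is defined for large $n$, and it lies in the finite ball $B(u,|k|)$. Along a diagonal subsequence, $\pi_n(k)$ is therefore eventually constant for every $k$. The limit is a bi-infinite path, each finite subpath of which is a subpath of some $\pi_n$. It is thus a bi-infinite geodesic of $X_\omega$. \qed

\section{Remarks and questions}

Lemma \ref{lem:length} was applied only to vertices $a,b$ of $\sigma$, and these are within distance $R$ of $\gamma$. This allows us to weaken the moment assumption.

\begin{prop}\label{prop:mean}
Theorem \ref{thm:Main} remains true if the exponential moment condition is replaced by $\mu:=\E\,\omega_e<\infty$.
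\end{prop}

\begin{proof}
It suffices to prove the bound of Lemma \ref{lem:length} for $a,b$ in the $R$-neighborhood of $\gamma$, where $R$ is arbitrary and $r$, but not $C$, may depend on $R$. Section 3 then applies word for word.

Keeping only the first condition on $t$ and the first sum in $Z$, we obtain \eqref{eq:lower} and the existence of $\omega$-geodesics without any moment assumption. It remains to replace \eqref{eq:upper}. Almost surely, for all but finitely many $i\in\Z$,
\[ d_\omega(o,\gamma(i))\leq(\mu+1)|i| \qquad\text{and}\qquad Y_i\leq |i|, \]
where $Y_i$ is the total weight of the edges in $B(\gamma(i),R)$. The first inequality follows from the strong law of large numbers, applied to the distinct edges of each half of $\gamma$ in order of appearance. The second follows from the Borel--Cantelli lemma. Indeed, these balls have boundedly many edges, so the $Y_i$ are stochastically dominated by a single integrable variable, whence $\sum_i P(Y_i>|i|)<\infty$.

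If $d(v,\gamma(i))\leq R$, then $d_\omega(\gamma(i),v)\leq Y_i$ and $|i|\leq L_0(\|v\|+R)+K_0$, with $L_0,K_0$ as in the proof of Lemma \ref{lem:cross}. So there is an almost surely finite $s\geq0$ such that
\[ d_\omega(o,v)\leq (\mu+2)L_0\|v\|+s \]
for all $v$ within distance $R$ of $\gamma$. Together with \eqref{eq:lower}, this gives the required bound, with $C=t(\mu+2)L_0+1$ and with $r+2ts$ in place of $r$.
\end{proof}

In the first three remarks below we return to the exponential moment assumption.

\begin{itemize}
\item (Size of $A$) Since $\E q^{r}\leq 6$, Markov's inequality shows that, with probability at least $1-6q^{-2k}$, one can take $A=B(o,2R+k)$.

\item (Endpoints off $\gamma$) The proof of (i) works for any family of pairs of vertices such that all $(2C,0)$-quasi-geodesics joining these pairs meet one fixed ball. This includes the pairs $(x,y)$ lying within a fixed distance $D$ of the negative and the positive half of $\gamma$, respectively. Indeed, an $(L,0)$-quasi-geodesic from $x$ to $y$, prolonged to $\gamma$ by at most $D$ edges at each end, is an $(L,2D(L+1))$-quasi-geodesic, and the proof of Lemma \ref{lem:cross} applies to it.

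\item (Sublinearly Morse lines) Suppose we only know that each vertex $v$ of an $(L,0)$-quasi-geodesic with endpoints on $\gamma$ is within $M(\|v\|)$ of $\gamma$, for a nondecreasing sublinear function $M$ depending on $L$. The proof of Lemma \ref{lem:cross} then gives a vertex $v$ with $\|v\|\leq (2L_0+1)M(\|v\|+1)+L_0+K_0$, which again bounds $\|v\|$. So (i) and (ii) also hold for the lines considered in \cite{JQ1}.

\item (Heavy tails) Our argument needs a linear upper bound for $d_\omega$ near $\gamma$. If $X$ is a Cayley graph containing a Morse geodesic, does (ii) hold with no moment assumption at all?
\end{itemize}

\bigskip
\end{document}
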